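\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\Qn}{\mathbb Q_p^n}
\newcommand{\DA}{D^\alpha}
\newcommand{\DD}{\mathcal D}
\newcommand{\cl}{\overline{A\varphi}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\begin{document}
\title{The $p$-Adic Porous Medium Equation:\\ a Criterion of $m$-Accretivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the Vladimirov operator of order $\alpha>0$ in $L^1(\Qn)$, and let $\varphi$ be continuous and nondecreasing, $\varphi(0)=0$. We prove that the closure of $A\varphi$ is $m$-accretive if and only if either $\alpha\ge n$, or $|\varphi|^{-n/(n-\alpha)}$ is non-integrable on each side of the origin. The operator $A\varphi$ itself is $m$-accretive if and only if $\varphi(s)=O(|s|)$ at zero, and the maximal realization of $\DA\varphi$ is always $m$-accretive. We also give a necessary and sufficient condition for the $m$-accretivity of the closure when $A$ is an arbitrary sub-Markovian generator in $L^1$. For radial kernels on $\Qn$ it reduces to the divergence of an explicit series.
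\end{abstract}

{\bf Key words:} $p$-adic numbers; Vladimirov operator; porous medium equation; fast diffusion; $m$-accretive operator; mild solution

\medskip
{\bf MSC 2020}. Primary: 35K55. Secondary: 47H06; 11S80; 35R11.

\section{Introduction}

Linear parabolic equations with $p$-adic spatial variables have been studied in detail; see \cite{K2001,RZ,VVZ}. The nonlinear theory is much younger. Its basic model is the porous medium equation
\begin{equation}\label{1.1}
\frac{\partial u}{\partial t}+\DA(\varphi(u))=0,\quad t>0,\ x\in\Qn,
\end{equation}
introduced for $n=1$ by Khrennikov and Kochubei \cite{KK}. Let $A$ be the realization of the Vladimirov operator $\DA$ in $L^1$, and let $A\varphi$ have the domain $\{u\in L^1:\ \varphi(u)\in D(A)\}$. The main theorem of \cite{KK} states that the closure $\cl$ is $m$-accretive, so that the Cauchy problem has a unique mild solution. It is proved for $n=1$, $\alpha>1$, and a continuous strictly increasing $\varphi$ with $|\varphi(s)|\le C|s|^m$, $m\ge1$. An analogous theorem for radial kernels on $\Qn$ comparable with a power of the norm is due to Antoniouk, Khrennikov and Kochubei \cite{AKK}. For the equation on a ball see \cite{AKN,K2018}.

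The bound $\varphi(s)=O(|s|)$ near zero, which excludes fast diffusion, appears also in the abstract theory \cite{CH,CP} and in recent work on the mass balance on graphs \cite{BHSW}. The $m$-accretivity of minimal and maximal porous medium operators on graphs is studied in \cite{BKSW}, where sufficient conditions for their coincidence are given.

In this paper we find the exact range of validity of the Khrennikov--Kochubei theorem. The numbers $n\ge1$ and $\alpha>0$ are arbitrary, and our only standing assumption is that
\begin{equation}\label{1.2}
\varphi:\mathbb R\to\mathbb R\ \text{ is continuous and nondecreasing},\quad \varphi(0)=0.
\end{equation}
We show that $\cl$ is $m$-accretive if and only if either $\alpha\ge n$, or $\alpha<n$ and
\begin{equation}\label{1.3}
\int_0^1\frac{dr}{|\varphi(r)|^{\gamma}}=\int_0^1\frac{dr}{|\varphi(-r)|^{\gamma}}=\infty,\qquad \gamma=\frac n{n-\alpha}
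\end{equation}
(with $1/0=\infty$). If the first integral converges, the Cauchy problem for $\cl$ has no mild solution for any nonzero initial function $u_0\ge0$, even locally in time. Nevertheless Eq.~(\ref{1.1}) is well posed for every $\varphi$, provided that $\DA\varphi$ is taken on its maximal domain. We also determine when the closure is unnecessary, a point not settled in \cite{KK}.

Condition (\ref{1.3}) has Euclidean predecessors. An integral condition of the same kind, written in terms of $\varphi^{-1}$, occurs for the Laplacian in the work of B\'enilan and Crandall \cite{BC}. The exponent $m=1-\alpha/n$ is the known threshold for conservation of mass in the fractional equation on $\mathbb R^n$ \cite{PQRV}; see \cite{PQR} for nonlinearities compared with powers. The model for our result on the maximal domain is \cite{BBC}.

Like \cite{KK}, we start from the regularization of Br\'ezis--Strauss \cite{BS} and Crandall--Pierre \cite{CP}. The main new step (Section 3) is a comparison of the regularized equation with a linear one. It shows that, for any sub-Markovian generator $A$, the $m$-accretivity of $\cl$ is equivalent to the $L^1$-decay of certain Schr\"odinger semigroups. In Section 4 we make this criterion explicit for translation invariant operators on $\Qn$, including those of \cite{AKK}. The maximal operator is studied in Section 5, and the main result is stated and proved in Section 6. Section 7 contains examples.

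\section{Preliminaries}

All functions are real-valued, $\|\cdot\|$ is the $L^1$-norm, and $|F|$ is the measure of a set $F$. Relations between measurable functions hold almost everywhere.

\medskip
{\it 2.1. Nonlocal Operators on $\Qn$} \cite{K2001,RZ,VVZ}.

Put $q=p^n$, $|x|_p=\max_i|x_i|_p$, $B_k=\{x\in\Qn:\ |x|_p\le p^k\}$, $\Sigma_k=B_k\setminus B_{k-1}$. The balls $B_k$ are subgroups, and the Haar measure is normalized by $|B_k|=q^k$. For $v\in L^1_{\rm loc}$ let
$$
e_k=q^{-k}\one_{B_k},\qquad E_kv=e_k*v,\qquad \Pi_k=E_{k-1}-E_k .
$$
Then $E_kv\to v$ in $L^1_{\rm loc}$ as $k\to-\infty$. The space $\DD$ of locally constant functions with compact supports is dense in $L^1$. Its subspace $\DD_0$ of functions with zero integral is spanned by the translates of the functions $e_{k-1}-e_k$, and is dense in $\{w\in L^1:\ \int w\,dx=0\}$.

A L\'evy measure is a Borel measure $\nu$ on $\Qn\setminus\{0\}$ which is finite outside each $B_k$. The formula
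\begin{equation}\label{2.1}
(A\psi)(x)=\int[\psi(x)-\psi(x-y)]\,\nu(dy)
\end{equation}
defines a bounded operator on each space $E_kL^1\cong\ell^1(\Qn/B_k)$. There $e^{-tA}$ is the convolution with the distribution of a compound Poisson process. These semigroups are consistent, and extend to a $C_0$-semigroup $S(t)=e^{-tA}$ of contractions in $L^1$. It commutes with translations, preserves the integral, and satisfies (\ref{2.3}) below. We keep the letter $A$ for the resulting closed operator; thus $\DD\subset D(A)$.

We call $\nu$ radial if $\nu(dy)=J(|y|_p)\,dy$. If $\psi=\Pi_k\psi$, the mean of $\psi(x-y)$ over $y\in\Sigma_j$ equals $\psi(x)$ for $j<k$, $-\psi(x)/(q-1)$ for $j=k$, and $0$ for $j>k$. Hence, in the radial case,
\begin{equation}\label{2.2}
A\Pi_k=a_k\Pi_k,\qquad a_k=\frac q{q-1}\,\nu(\Sigma_k)+\nu(\Qn\setminus B_k).
\end{equation}
The Vladimirov (or Vladimirov--Taibleson) operator $\DA$, with the symbol $|\xi|_p^\alpha$, corresponds to
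$$
J(r)=\frac{p^\alpha-1}{1-p^{-\alpha-n}}\,r^{-\alpha-n},\qquad a_k=p^{\alpha(1-k)}.
$$
In this case $S(t)$ is the convolution with a radial probability density, and for $n=1$ the operator $A$ is that of \cite{KK}.

\medskip
{\it 2.2. Accretive Operators} \cite{Ba}.

We identify operators with their graphs. An operator $B$ in $L^1$ is accretive if $(I+\lambda B)^{-1}$ is nonexpansive for all $\lambda>0$. It is $m$-accretive if in addition $I+\lambda B$ is onto for one, and then for all, $\lambda>0$. The closure of an accretive operator $B$ is $m$-accretive if and only if $I+\lambda B$ has a dense range. An $m$-accretive operator is closed and has no proper accretive extension.

A mild solution of $u'+Bu\ni0$ on $[0,T]$ is a continuous function which is a uniform limit of step functions solving schemes $\tau_k^{-1}(u_k-u_{k-1})+Bu_k\ni f_k$, where $\max\tau_k\to0$ and $\sum\tau_k\|f_k\|\to0$. If $B$ is $m$-accretive and densely defined, then by the Crandall--Liggett theorem each $u_0\in L^1$ is the initial value of a unique mild solution, and $u(t)=\lim_{k\to\infty}(I+\frac tkB)^{-k}u_0$.

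\medskip
{\it 2.3. The Regularized Equation} \cite{BS,CP}.

Let $\Omega$ be a $\sigma$-finite measure space. We call $A$ a sub-Markovian generator if $S(t)=e^{-tA}$ is a $C_0$-semigroup of contractions in $L^1(\Omega)$ such that
\begin{equation}\label{2.3}
f\in L^1,\ 0\le f\le1\ \Longrightarrow\ 0\le S(t)f\le1 .
\end{equation}
Theorem 1 of \cite{BS}, applied to the operator $\e+A$ and the maximal monotone graph $\kappa\varphi^{-1}$, gives the following. For all $\e,\kappa>0$ and $f\in L^1$ there exist $u_\e\in L^1$, $v_\e\in D(A)$ with
\begin{equation}\label{2.4}
\kappa u_\e+(\e+A)v_\e=f,\qquad v_\e=\varphi(u_\e).
\end{equation}
Below, $\e$ runs through an arbitrary fixed sequence decreasing to zero. We write $G_\e=(\e+A)^{-1}$. For $0\le f\in L^1$, the functions $G_\e f$ increase to the potential $Gf=\int_0^\infty S(t)f\,dt$, whose values lie in $[0,\infty]$.

Finally, let $\beta_\pm(s)=\inf\{r\ge0:\ |\varphi(\pm r)|\ge s\}\in[0,\infty]$. For $r,s\ge0$,
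\begin{equation}\label{2.5}
r<\beta_\pm(s)\iff|\varphi(\pm r)|<s .
\end{equation}
Replacing $\varphi(r)$ by $-\varphi(-r)$ interchanges the two signs, so we give proofs for the sign $+$ and write $\beta=\beta_+$.

\section{The Closure of $A\varphi$ for a Sub-Markovian Generator}

{\it 3.1. Two Linear Inequalities.}

As $t\to\infty$, the functions $S(t)^*1$ decrease to a function $h$ with $0\le h\le1$ and $S(t)^*h=h$. For the operators (\ref{2.1}) we have $h=1$. Since $\int S(t)\mu\,dx\to\int h\mu\,dx$ and $\e G_\e$ is a contraction,
\begin{equation}\label{3.1}
\e\int G_\e\mu_\e\,dx\longrightarrow\int h\mu\,dx,\quad\text{if $\mu_\e\to\mu$ in $L^1$}.
\end{equation}
The first lemma is a form of Kato's inequality; compare \cite{BS}.

\begin{lem}\label{L1}
Let $\eta$ be a nonnegative constant or the potential of a nonnegative integrable function. If $z\in D(A)$ and $\{z>\eta\}\subset F\subset\{z\ge\eta\}$, then $\int_FAz\,dx\ge0$ and $\int_Fh\,Az\,dx\ge0$.
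\end{lem}

{\it Proof}. If $\psi\in L^1$ and $0\le\psi\le\eta$, then $S(t)\psi\le\eta$. For a constant this is (\ref{2.3}). For $\eta=Gf$ it follows from $\psi=\lim\min(\psi,G_\e f)$ and $S(t)G_\e f\le e^{\e t}G_\e f$.

Put $z_1=(z-\eta)^+$. Since $z\le z_1+\min(z^+,\eta)$, we have $S(t)z\le S(t)z_1+\eta$. Also $z=z_1+\eta$ on $F$, and $z_1=0$ outside $F$. Thus, for $\theta=1$ or $\theta=h$,
$$
\int_F\theta\,(z-S(t)z)\,dx\ge\int\theta z_1\,dx-\int\theta\,S(t)z_1\,dx\ge0 .
$$
Divide by $t$ and let $t\to0$. $\qquad\blacksquare$

\begin{lem}\label{L2}
Let $0\le f,b\in L^1$, $\delta>0$, and $\mu_\e\to\mu$ in $L^1$. Suppose that for almost every $x$ the implication
$$
G_\e\mu_\e(x)>\delta G_\e f(x)\ \Longrightarrow\ \mu_\e(x)\le b(x)
$$
holds for all $\e$ small enough (depending on $x$). Then $\int h\mu\,dx\le\delta\|f\|+\|b\|$.
\end{lem}

{\it Proof}. Let $z=G_\e(\delta f-\mu_\e)$ and $F_\e=\{z\ge0\}$. By Lemma \ref{L1},
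$\int_{F_\e}h(\delta f-\mu_\e)\,dx=\int_{F_\e}h(\e z+Az)\,dx\ge0$. Therefore
$$
\int h\mu_\e\,dx\le\delta\|f\|+\|b\|+\int\one_{\Omega\setminus F_\e}(\mu_\e-b)^+\,dx .
$$
The last integrand is eventually zero at almost every point, and is bounded by $|\mu|+|\mu_\e-\mu|$. So its integral tends to zero. $\qquad\blacksquare$

\medskip
{\it 3.2. Removal of the Regularization.}

Let $(u_\e,v_\e)$ and $(\hat u_\e,\hat v_\e)$ solve (\ref{2.4}) with the right-hand sides $f$ and $\hat f$. Lemma \ref{L1} with $z=v_\e-\hat v_\e$, $\eta=0$, $F=\{u_\e>\hat u_\e\}$ gives
\begin{equation}\label{3.2}
\kappa\|(u_\e-\hat u_\e)^+\|+\e\|(v_\e-\hat v_\e)^+\|\le\|(f-\hat f)^+\| .
\end{equation}
Hence the solution is unique, and the maps $f\mapsto\kappa u_\e$, $f\mapsto\e v_\e$ are order preserving and nonexpansive. The same computation with $\e=0$ shows that $A\varphi$ is accretive. If $0\le f\le\kappa K$ with a constant $K$, then $0\le u_\e\le K$, by Lemma \ref{L1} with $z=v_\e$, $\eta=\varphi(K)$, $F=\{u_\e>K\}$.

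Let $f\ge0$. For $\e'<\e$, the pair $(u_\e,v_\e)$ solves the equation with the parameter $\e'$ and the right-hand side $f-(\e-\e')v_\e\le f$. Thus $u_\e$ increases as $\e\downarrow0$, and converges in $L^1$ to some $u$, since $\kappa\|u_\e\|\le\|f\|$. From $v_\e=G_\e(f-\kappa u_\e)$, (\ref{3.1}) and monotone convergence we get
\begin{equation}\label{3.3}
\lim_{\e\to0}\e\|v_\e\|=\int h(f-\kappa u)\,dx,\qquad \varphi(u)+\kappa Gu=Gf .
\end{equation}

Fix a family $\mathcal F$ of nonnegative functions in $L^1\cap L^\infty$, closed under multiplication by positive numbers, such that the set of all $\psi$ with $|\psi|\le f$ for some $f\in\mathcal F$ is dense in $L^1$. For example, $\mathcal F$ may consist of the multiples of one strictly positive function.

\begin{prop}\label{P1}
If $\cl$ is $m$-accretive, then $\e\|v_\e\|\to0$ for all $f\in L^1$, $\kappa>0$. Conversely, if $\e\|v_\e\|\to0$ for $\kappa=1$ and the right-hand sides $\pm f$, $f\in\mathcal F$, then $\cl$ is $m$-accretive.
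\end{prop}

{\it Proof}. If $f=\kappa u+A\varphi(u)$ with $u\in D(A\varphi)$, then $u$ solves (\ref{2.4}) with the right-hand side $f+\e\varphi(u)$. By (\ref{3.2}), $\e\|v_\e\|\le2\e\|\varphi(u)\|\to0$. If $\cl$ is $m$-accretive, such $f$ are dense, and the first assertion follows because $f\mapsto\e v_\e$ is nonexpansive.

Conversely, by comparison, $\e\|v_\e\|\to0$ for every right-hand side $\psi$ with $|\psi|\le f\in\mathcal F$. Since $\psi-\e v_\e$ lies in the range of $I+A\varphi$, this range is dense. $\qquad\blacksquare$

\medskip
{\it 3.3. Reduction to a Linear Problem.}

For a measurable $V:\Omega\to[0,\infty]$ and $0\le f\in L^1$, put $V_N=\min(V,N)$, $N=1,2,\ldots$, and
$$
\sigma_N=\lim_{t\to\infty}\bigl\|e^{-t(A+V_N)}f\bigr\|,\qquad \sigma(V,f)=\inf_N\sigma_N .
$$
Thus $\sigma(V,f)$ is the part of the mass of $f$ which is never absorbed. For the Laplacian, the vanishing of such limits was studied in \cite{ABB}. Given $f\in\mathcal F$ and $c>0$, define
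$$
V^\pm_{f,c}=\frac{\beta_\pm(c\,Gf)}{Gf}\ \text{ on }\{0<Gf<\infty\},\qquad V^\pm_{f,c}=1\ \text{ elsewhere}.
$$

\begin{teo}\label{T1}
Let $A$ be any sub-Markovian generator, and let $\varphi$ satisfy (\ref{1.2}). Then $\cl$ is $m$-accretive if and only if $\sigma(V^\pm_{f,c},f)=0$ for both signs and all $f\in\mathcal F$, $c>0$.
\end{teo}

{\it Proof}. Write $g=Gf$, $V=V^+_{f,c}$, $y_\e=(\e+A+V_N)^{-1}f$. By the Trotter formula, $0\le e^{-t(A+V_N)}\le S(t)$. Hence $0\le y_\e\le G_\e f$, and $y_\e$ increases as $\e\downarrow0$. Since $\int Ay_\e\,dx\ge0$, we have $\|V_Ny_\e\|\le\|f\|$, so $V_Ny_\e$ increases to some $w_N\in L^1$. Now $y_\e=G_\e(f-V_Ny_\e)$, and (\ref{3.1}) yields
\begin{equation}\label{3.4}
\sigma_N=\lim_{\e\to0}\e\|y_\e\|=\int h(f-w_N)\,dx .
\end{equation}

{\it Sufficiency}. Let $(u_\e,v_\e)$ solve (\ref{2.4}) with $\kappa=1$. Put $\mu_\e=V_Ny_\e-u_\e$, so that $G_\e\mu_\e=v_\e-y_\e$, and consider the inequality
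$$
v_\e-y_\e>2c\,G_\e f .
$$
It fails where $g=0$, because $v_\e\le g$. It fails for small $\e$ where $g=\infty$, because $v_\e\le\varphi(\|f\|_{L^\infty})$. At any other point, for small $\e$ it implies $v_\e>cg$. Then by (\ref{2.5}) $u_\e\ge\beta(cg)=Vg\ge V_Ny_\e$, that is $\mu_\e\le0$. Lemma \ref{L2} with $b=0$ gives $\int h(w_N-u)\,dx\le2c\|f\|$. By (\ref{3.3}) and (\ref{3.4}),
$$
\lim_{\e\to0}\e\|v_\e\|\le\sigma_N+2c\|f\| .
$$
Take the infimum in $N$ and then let $c\to0$. The left-hand side vanishes, and Proposition \ref{P1} applies.

{\it Necessity}. Now let $(u_\e,v_\e)$ solve (\ref{2.4}) with the right-hand side $cf$ and an arbitrary $\kappa>0$. Put $\mu_\e=\kappa u_\e-cV_Ny_\e$, so that $G_\e\mu_\e=cy_\e-v_\e$, and consider the inequality
$$
cy_\e-v_\e>2\kappa\,G_\e f .
$$
It fails where $g=0$. It fails for small $\e$ where $g=\infty$, because there $V_N=1$ and $y_\e\le w_N<\infty$. At any other point, for small $\e$ it implies $cy_\e>\kappa g$ and $v_\e<cy_\e\le cg$. Then $u_\e<\beta(cg)=Vg$, whence
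$$
\mu_\e\le\kappa(u_\e-V_Ng)\le\kappa(u-Ng)^+ .
$$
We apply Lemma \ref{L2} with $b=\kappa(u-Ng)^+\one_{\{0<g<\infty\}}$, whose norm tends to zero as $N\to\infty$. Together with (\ref{3.4}), it gives
\begin{equation}\label{3.5}
c\,\sigma(V,f)\le\int h(cf-\kappa u)\,dx+2\kappa\|f\| .
\end{equation}
If $\cl$ is $m$-accretive, the integral vanishes by (\ref{3.3}) and Proposition \ref{P1}. It remains to let $\kappa\to0$. $\qquad\blacksquare$

\section{Translation Invariant Operators on $\Qn$}

Let $A$ be given by (\ref{2.1}). We identify $B_0$-invariant functions with functions on the countable group $\Gamma=\Qn/B_0$. Let $\xi_t$, $\xi_0=0$, be the compound Poisson process on $\Gamma$ defined by $\nu$. Its Green function is
$$
g(x)=(G\one_{B_0})(x)=\int_0^\infty\mathsf P(\xi_t=x)\,dt .
$$
For a radial $\nu$ we put, using (\ref{2.2}),
$$
r_j=\sum_{k>j}\frac1{q^ka_k}\quad(j\ge0),\qquad g_j=qr_j-r_{j-1}\quad(j\ge1,\ r_0<\infty).
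$$

\begin{teo}\label{T2}
Let $\nu$ be any L\'evy measure on $\Qn$.

{\rm(a)} If $g(0)=\infty$, then $\cl$ is $m$-accretive for every $\varphi$. If $g(0)<\infty$, then $\cl$ is $m$-accretive if and only if, for both signs and all $c>0$,
\begin{equation}\label{4.1}
\int_0^\infty\frac{\beta_\pm(c\,g(\xi_t))}{g(\xi_t)}\,dt=\infty\quad\text{almost surely}.
\end{equation}

{\rm(b)} If $\varphi(s)=|s|^{m-1}s$, $m>0$, then $\cl$ is $m$-accretive if and only if $\int g^{1/m}dx=\infty$.

{\rm(c)} If $\nu$ is radial, then $\cl$ is $m$-accretive if and only if either $r_0=\infty$, or, for both signs and all $c>0$,
\begin{equation}\label{4.2}
\sum_{j=1}^\infty\min\Bigl\{\frac{g_j}{r_j},\ |\Sigma_j|\,\beta_\pm(cg_j)\Bigr\}=\infty .
\end{equation}
\end{teo}

The minimum in (\ref{4.2}) discounts the spheres which the process is likely to miss. This feature of integrals along paths is known for real L\'evy processes \cite{KS}.

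\medskip
{\it Proof}. (a) By the strong Markov property,
$$
g(x)=\mathsf P(\xi\text{ hits }x)\,g(0),\qquad g(x)\ge\mathsf P(\xi\text{ hits }y)\,g(x-y).
$$
The process stays in the set $H=\{g>0\}$. This set is closed under addition, and is a subgroup because every element of $\Gamma$ has finite order.

Take $\mathcal F=\{\lambda\one_{B_k}:\ \lambda>0,\ k\ge0\}$. For $f=\lambda\one_{B_k}$, the function $Gf(x)=\lambda\sum_{y\in B_k/B_0}g(x-y)$ is $B_k$-invariant, and so is $V=V^+_{f,c}$. The Feynman--Kac formula for $V_N$ and monotone convergence give
$$
\sigma(V,f)=\|f\|\;\mathsf E\exp\Bigl(-\int_0^\infty V(\xi_t)\,dt\Bigr).
$$
If $g(0)=\infty$, then $Gf$ takes only the values $0$ and $\infty$, so $V=1$ and $\sigma(V,f)=0$. Let $g(0)<\infty$. For $k=0$ the condition of Theorem \ref{T1} is (\ref{4.1}). For any $k$ and $x\in H$, only the points $y\in H$ contribute to $Gf(x)$, so that $\lambda g\le Gf\le C_k\lambda g$ on $H$. Hence $V\ge\beta(c\lambda g)/(C_k\lambda g)$ on $H$, and (\ref{4.1}) implies $\sigma(V,f)=0$.

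\smallskip
(b) We may assume that $g(0)<\infty$, so that $g$ is bounded. The expectation of the integral (\ref{4.1}) is $\int(cg)^{1/m}dx$, which proves the necessity.

Suppose that (\ref{4.1}) fails for some $c$. Then $m<1$, since otherwise the integrand is bounded away from zero. Apply (\ref{3.5}) with $f=\one_{B_0}$ and a small $\kappa$. We obtain a function $u\ge0$, $B_0$-invariant by uniqueness for (\ref{2.4}), with $\kappa\|u\|<c$. By (\ref{3.3}), $cg=u^m+\kappa\,u*g$, where the convolution is taken on $\Gamma$. Iteration gives
$$
g=c^{-1}\sum_{k\ge0}(\kappa u/c)^{*k}*u^m .
$$
Since $u^m\in L^{1/m}$, the Young inequality shows that $g\in L^{1/m}$.

\smallskip
(c) By (\ref{2.2}), $G_\e e_j=\sum_{k>j}(\e+a_k)^{-1}(e_{k-1}-e_k)$. The series converges uniformly, because its remainders satisfy $0\le G_\e e_K\le\e^{-1}q^{-K}$. The function $e_{k-1}-e_k$ equals $(q-1)q^{-k}$ on $B_{k-1}$, $-q^{-k}$ on $\Sigma_k$, and zero outside $B_k$. Letting $\e\to0$ we find that $\int_{B_j}g\,dx=q^j(q-1)r_j$ for $j\ge0$. In particular, $g(0)=(q-1)r_0$.

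Let $r_0<\infty$. The same formula shows that on $\Sigma_j$, $j\ge1$,
$$
g=(q-1)r_j-q^{-j}/a_j=g_j .
$$
Now $\nu(\Sigma_k)>0$ for arbitrarily large $k$, and $\Sigma_k$ generates $B_k$. So $H=\Gamma$ and $0<g_j\le(q-1)r_j$. For $i,j\ge1$, let $T_{ij}=\int_{\Sigma_j}g(y-x)\,dy$, $x\in\Sigma_i$, be the mean time spent in $\Sigma_j$ by the process started at $x$. By the ultrametric property,
$$
T_{ij}=|\Sigma_j|\,g_{\max(i,j)}\quad(i\ne j),\qquad T_{jj}=q^j(q-1)r_j-q^{j-1}g_j .
$$
Hence $|\Sigma_j|r_j\le T_{jj}\le q|\Sigma_j|r_j$, and by the strong Markov property
\begin{equation}\label{4.3}
\mathsf P(\xi\text{ hits }\Sigma_j)=|\Sigma_j|g_j/T_{jj}\le g_j/r_j .
\end{equation}
Denote the terms of the series (\ref{4.2}) by $d_j$.

Suppose that $\sum d_j<\infty$, and let $\Lambda=\{j:\ d_j=g_j/r_j\}$. By (\ref{4.3}) and the Borel--Cantelli lemma, the process hits only finitely many $\Sigma_j$ with $j\in\Lambda$. Being transient, it hits infinitely many spheres. So some $j$ lies outside $\Lambda$, and for it $\beta(cg_j)<\infty$. Hence $\beta(c'g)$ is finite everywhere for some $c'\in(0,c]$. Consider the integral (\ref{4.1}) with $c'$ in place of $c$. The contribution of the spheres with $j\notin\Lambda$ has expectation at most $\sum d_j$. The rest comes from finitely many points of $\Gamma$, each occupied for a finite time. Thus (\ref{4.1}) fails.

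Suppose that $s_K=\sum_{j\le K}d_j\to\infty$. Let $W=0$ on $B_0$, and $W=W_j=d_j/(|\Sigma_j|g_j)$ on $\Sigma_j$. Then $W$ is finite and $W\le\beta(cg)/g$. For $I_K=\int_0^\infty(W\one_{B_K})(\xi_t)\,dt$, the Markov property gives
$$
\mathsf EI_K=s_K,\qquad \mathsf EI_K^2=2\sum_{i\le K}d_i\sum_{j\le K}T_{ij}W_j .
$$
Here $T_{ij}W_j=d_j$ for $j>i$, and $T_{ii}W_i\le q$. For $j<i$ we have $T_{ij}W_j=d_jg_i/g_j$. If $g_j\ge r_j/2$, this is at most $2qd_j$, since $g_i\le qr_i\le qr_j$. For the remaining indices $j_1>j_2>\cdots$ we use the bound $d_jg_i/g_j\le qr_i/r_j$. These indices satisfy
$$
r_{j_1}\ge r_i,\qquad r_{j_{l+1}}\ge r_{j_l-1}=qr_{j_l}-g_{j_l}>\tfrac32r_{j_l},
$$
so they contribute at most $3q$. Altogether $\mathsf EI_K^2\le4qs_K^2+8qs_K$.

By the Paley--Zygmund inequality, $\liminf\mathsf P(I_K\ge s_K/2)\ge1/(16q)$. Thus $\int_0^\infty W(\xi_t)\,dt=\infty$ with positive probability. This event is invariant under finite permutations of the independent identically distributed pairs (holding time, jump). By the Hewitt--Savage law it has probability one, and (\ref{4.1}) holds. $\qquad\blacksquare$

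\medskip
We write $\asymp$ for a two-sided estimate with positive constants.

\begin{cor}
Let $\nu$ be radial, with $J(r)\asymp r^{-\alpha-n}$ for large $r$, where $\alpha>0$. Then $\cl$ is $m$-accretive if and only if either $\alpha\ge n$, or $\alpha<n$ and (\ref{1.3}) holds.
\end{cor}

{\it Proof}. We have $a_k\asymp p^{-\alpha k}$ for $k\ge1$, so $r_0<\infty$ exactly when $\alpha<n$. In that case $r_j\asymp p^{(\alpha-n)j}$. The first jump not belonging to $B_{j-1}$ takes the process to $\Sigma_j$ with probability $\nu(\Sigma_j)/\nu(\Qn\setminus B_{j-1})$, which is bounded away from zero for large $j$. By (\ref{4.3}), $g_j\asymp r_j$, that is
\begin{equation}\label{4.4}
g(x)\asymp(1+|x|_p)^{\alpha-n}.
\end{equation}
Therefore (\ref{4.2}) holds for all $c$ if and only if all the sums $\sum_{j\ge j_0}q^j\beta(cp^{(\alpha-n)j})$ are infinite. By (\ref{2.5}), such a sum equals
$$
\int_0^\infty\sum_{j\ge j_0}q^j\one_{\{\varphi(r)<cp^{(\alpha-n)j}\}}\,dr\asymp\int_0^{R}\frac{dr}{\varphi(r)^\gamma},\qquad R=\beta(cp^{(\alpha-n)j_0})>0 .
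$$
If $\int_0^1\varphi^{-\gamma}dr=\infty$, this is always infinite, by monotonicity of $\varphi$. Otherwise $\varphi(1)>0$, so $R\le1$ for large $j_0$, and the sum is finite. $\qquad\blacksquare$

\section{The Maximal Realization of $\DA\varphi$}

In this section and the next one, $A$ is the realization of $\DA$ in $L^1(\Qn)$.

\medskip
{\it 5.1. The Maximal Operator.}

For $v\in L^1_{\rm loc}$ and $w\in L^1$ we write $\DA v=w$ if $\int v\,\DA\psi\,dx=\int w\psi\,dx$ for all $\psi\in\DD_0$. Equivalently,
\begin{equation}\label{5.1}
a_k\Pi_kv=\Pi_kw,\quad k\in\mathbb Z .
\end{equation}
A function annihilated by all $\Pi_k$ is constant, so $w$ is determined by $v$. Define
$$
Mu=\DA\varphi(u),\qquad D(M)=\{u\in L^1:\ \varphi(u)\in L^1_{\rm loc},\ \DA\varphi(u)\in L^1\}.
$$
Then $A\varphi\subset M$. Both operators are densely defined, because $\varphi(\psi)\in\DD$ for $\psi\in\DD$.

Let $Y$ be the space of functions $z$ such that $(|z|-s)^+\in L^1$ for all $s>0$. In other words, $z$ is the sum of an integrable function and an arbitrarily small bounded one. This linear space is invariant under $S(t)$ and contains no nonzero constants.

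\begin{lem}\label{L3}
If $u\in D(M)$, $v=\varphi(u)$, $w=Mu$, then $v\in Y$ and
\begin{equation}\label{5.2}
v-S(t)v=\int_0^tS(\tau)w\,d\tau,\quad t>0 .
\end{equation}
\end{lem}

{\it Proof}. By (\ref{5.1}), $v-E_kv=\sum_{j\le k}a_j^{-1}\Pi_jw\in L^1$ for every $k$. Let $s>0$. The set $\{|v|>s\}$ has finite measure, since $u\in L^1$. Choose $k$ so that this measure is at most $q^k/2$. On each coset of $B_k$ the function $E_kv$ is constant, and on at least half of the coset we have $|v|\le s$, hence $(|E_kv|-s)^+\le|v-E_kv|$. It follows that $\|(|v|-s)^+\|\le3\|v-E_kv\|$, so $v\in Y$.

Both sides of (\ref{5.2}) lie in $Y$, and $\Pi_k$ maps each of them to $(1-e^{-a_kt})a_k^{-1}\Pi_kw$. Their difference is a constant in $Y$, that is zero. $\qquad\blacksquare$

\medskip
Dividing (\ref{5.2}) by $t$ and letting $t\to0$, we see that $\DA v=w$ holds also in the usual sense of $\DD'$, and that $u\in D(A\varphi)$ whenever $v\in L^1$.

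\begin{prop}\label{P2}
The operator $M$ is $m$-accretive. For $u,\hat u\in D(M)$, $\omega=Mu-M\hat u$ and $\lambda>0$,
\begin{equation}\label{5.3}
\|u-\hat u\|+\lambda\Bigl|\int\omega\,dx\Bigr|\le\|u-\hat u+\lambda\omega\| .
\end{equation}
For all $f\in L^1$, $\kappa>0$, the solutions $u_\e$ of (\ref{2.4}) converge in $L^1$ to $(\kappa+M)^{-1}f$.
\end{prop}

{\it Proof}. Put $z=\varphi(u)-\varphi(\hat u)\in Y$, and let $\{z>0\}\subset F\subset\{z\ge0\}$. By (\ref{5.2}), $z-S(t)z\in L^1$. For $s>0$ we have $z_s=(z-s)^+\in L^1$ and $S(t)z\le S(t)z_s+s$. Hence
$$
\int_{\{z>s\}}(z-S(t)z)\,dx\ge\int z_s\,dx-\int_{\{z>s\}}S(t)z_s\,dx\ge\int_{\{z=0\}}S(t)z_s\,dx .
$$
Let $s\to0$, and note that $z-S(t)z\ge-S(t)z^+$ on $\{z=0\}$. We obtain $\int_F(z-S(t)z)\,dx\ge0$, and by (\ref{5.2}) $\int_F\omega\,dx\ge0$. This applies to $F=\{u>\hat u\}$. Applied to $-z$ and the complement $F^c$, it gives $\int_{F^c}\omega\,dx\le0$. Integrating $u-\hat u+\lambda\omega$ against $\one_F-\one_{F^c}$ we get (\ref{5.3}). In particular, $M$ is accretive.

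Let $f\in L^1$. By Section 3.2, $u_\e$ lies between the two integrable limit functions corresponding to the right-hand sides $-f^-$ and $f^+$. By (\ref{3.2}) and translation invariance,
$$
\kappa\|u_\e-E_ku_\e\|\le\sup_{y\in B_k}\|f-f(\cdot-y)\| .
$$
Thus $\|u_\e-\one_{B_K}E_{-K}u_\e\|\to0$ as $K\to\infty$, uniformly in $\e$, and $\{u_\e\}$ is relatively compact in $L^1$. Let a subsequence converge to $u$ in $L^1$ and almost everywhere. Along it, $v_\e\to\varphi(u)$ almost everywhere, and
$$
v_\e-E_0v_\e=\sum_{j\le0}(\e+a_j)^{-1}\Pi_j(f-\kappa u_\e)
$$
converges in $L^1$. On each coset of $B_0$, the constants $E_0v_\e$ therefore converge too. So $v_\e\to\varphi(u)$ in $L^1_{\rm loc}$. Passing to the limit in $(\e+a_k)\Pi_kv_\e=\Pi_k(f-\kappa u_\e)$ we get $\kappa u+Mu=f$. Hence $M$ is $m$-accretive, and $u$ does not depend on the subsequence. $\qquad\blacksquare$

\medskip
The last assertion identifies $M$ with the extension $A_\varphi$ of Crandall and Pierre \cite{CP}, which is defined by this limit of resolvents.

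\medskip
{\it 5.2. Instantaneous Loss of Mass.}

Let $\alpha<n$. By (\ref{4.4}), $G\one_{B_K}\le C_K(1+|x|_p)^{\alpha-n}$. For $0\le\mu\in L^1$, symmetry gives $\int_{B_K}G\mu\,dx=\int\mu\,G\one_{B_K}\,dx<\infty$, so $G\mu$ is finite almost everywhere. We shall compare potentials of solutions, an idea going back to Pierre \cite{P}. The next lemma combines the classical principles of domination and of positivity of mass.

\begin{lem}\label{L4}
Let $0\le\mu,\mu'\in L^1$, and $G\mu\le G\mu'$ on $\{\mu>\mu'\}$. Then $G\mu\le G\mu'$ on $\Qn$, and $\|\mu\|\le\|\mu'\|$.
\end{lem}

{\it Proof}. Subtracting $\min(\mu,\mu')$ from both functions, we may assume that $G\mu\le G\mu'$ on $\{\mu>0\}$. Then $\mu=0$ on $F=\{G_\e\mu>G\mu'\}$. Lemma \ref{L1} gives $\e\int_FG_\e\mu\,dx\le0$, so $|F|=0$. This proves the first assertion. It follows that, for any $\delta>1$, at almost every point $G_\e\mu\le\delta G_\e\mu'$ for small $\e$. By Lemma \ref{L2}, $\|\mu\|\le\delta\|\mu'\|$. $\qquad\blacksquare$

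\begin{prop}\label{P3}
Let $\alpha<n$, $\int_0^1\varphi(r)^{-\gamma}dr<\infty$, and $\ell>n/\alpha$. Let $u$ be the mild solution of $u'+Mu=0$ with an initial function $0\le u_0\in L^1$, $u_0\ne0$. Then there are $c,t_0>0$ such that $u(t)\ge0$ and $\|u(t)\|\le\|u_0\|-ct^\ell$ for $0\le t\le t_0$.
\end{prop}

{\it Proof}. Choose $K$ so that $\psi=\min(u_0,\one_{B_K})\ne0$. The potential $G\psi$ is bounded, and $|\{G\psi>s\}|\le Cs^{-\gamma}$. By (\ref{2.5}), whenever $0<\theta\|G\psi\|_{L^\infty}\le\varphi(1)$,
$$
\|\beta(\theta G\psi)\|=\int_0^1|\{\theta G\psi>\varphi(r)\}|\,dr\le C\theta^\gamma\int_0^1\varphi(r)^{-\gamma}dr .
$$
Since $\gamma(\ell-1)>\ell$, for a large integer $i_0>0$ the function
$$
b=\sum_{i\ge i_0}2^{\ell(i+1)}\beta\bigl(\ell\,2^{-i(\ell-1)}G\psi\bigr)
$$
satisfies $\|b\|<\|\psi\|$. Put $t_0=2^{-i_0}$ and $U(t)=u_0-t^\ell(\psi-b)$ for $0\le t\le t_0$. If $2^{-i-1}<t\le2^{-i}\le t_0$, the $i$-th term of $b$ shows that $U(t)\ge t^\ell b\ge\beta(\ell t^{\ell-1}G\psi)$. Hence $\varphi(U(t))\ge\ell t^{\ell-1}G\psi$, and for $0<\tau\le t\le t_0$
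\begin{equation}\label{5.4}
GU(t-\tau)-GU(t)\le\bigl(t^\ell-(t-\tau)^\ell\bigr)G\psi\le\tau\varphi(U(t)).
\end{equation}

Let $u_k=(I+\tau M)^{-k}u_0$ and $U_k=U(k\tau)$, $k\tau\le t_0$. By Proposition \ref{P2} and (\ref{3.3}), $u_k\ge0$ and $Gu_k+\tau\varphi(u_k)=Gu_{k-1}$. If $Gu_{k-1}\le GU_{k-1}$, then (\ref{5.4}) gives
$$
Gu_k+\tau\varphi(u_k)\le GU_k+\tau\varphi(U_k).
$$
So $Gu_k\le GU_k$ on $\{u_k>U_k\}$. By Lemma \ref{L4} this inequality holds on $\Qn$, and $\|u_k\|\le\|U_k\|$. Since $u_0=U_0$, induction yields
$$
\|u_k\|\le\|u_0\|-(k\tau)^\ell(\|\psi\|-\|b\|).
$$
Take $\tau=t/k$ and let $k\to\infty$. $\qquad\blacksquare$

\section{The Vladimirov Operator: the Main Result}

There are two interpretations of Eq.~(\ref{1.1}) to compare: the equation $u'+Mu=0$, and the equation of \cite{KK},
\begin{equation}\label{6.1}
\frac{\partial u}{\partial t}+\cl(u)=0 .
\end{equation}

\begin{teo}\label{T3}
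Let $n\ge1$, $\alpha>0$, and let $\varphi$ satisfy (\ref{1.2}).

{\rm(a)} The operator $M$ is $m$-accretive, and the equation $u'+Mu=0$ has a unique mild solution for every initial function $u_0\in L^1(\Qn)$. The closure $\cl$ is the restriction of $M$ to the set $\{u\in D(M):\ \int Mu\,dx=0\}$.

{\rm(b)} The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\cl$ is $m$-accretive, that is $\cl=M$;
\item[\rm(ii)] either $\alpha\ge n$, or $\alpha<n$ and (\ref{1.3}) holds;
\item[\rm(iii)] Eq.~(\ref{6.1}) has a mild solution, necessarily unique, for every $u_0\in L^1(\Qn)$;
\item[\rm(iv)] $A\varphi$ has only one $m$-accretive extension.
\end{itemize}

{\rm(c)} If $\alpha<n$ and the first (second) integral in (\ref{1.3}) converges, then Eq.~(\ref{6.1}) has no mild solution on any interval $[0,T]$, $T>0$, for any nonzero $u_0\ge0$ (respectively $u_0\le0$).

{\rm(d)} The operator $A\varphi$ itself is $m$-accretive if and only if $\varphi(s)=O(|s|)$ as $s\to0$. Otherwise it is not closed.
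\end{teo}

{\it Proof}. (a) The first sentence follows from Proposition \ref{P2}. Since $M$ is closed and $\int Av\,dx=0$ for $v\in D(A)$, the closure $\cl$ is contained in the indicated restriction.

Conversely, let $w=Mu$, $\int w\,dx=0$. Solve (\ref{2.4}) with $\kappa=1$ and $f=u+w$. Then $u_\e\to u$ by Proposition \ref{P2}. By (\ref{2.2}), the contractions $\e G_\e$ tend to zero on $\DD_0$, hence on all integrable functions with zero integral. Therefore
$$
\e v_\e=\e G_\e w+\e G_\e(u-u_\e)\to0,\qquad A\varphi(u_\e)=f-u_\e-\e v_\e\to w,
$$
and $(u,w)$ belongs to the graph of $\cl$.

\smallskip
(c) All functions in the range of $\cl$ have zero integral. Integrating the difference scheme, we see that $\int u(t)\,dx$ is constant for every mild solution of (\ref{6.1}). But such a solution is also the mild solution of $u'+Mu=0$, which contradicts Proposition \ref{P3}.

\smallskip
(b) The equivalence of (i) and (ii) is a case of the Corollary in Section 4. The Crandall--Liggett theorem shows that (i) implies (iii), and (iii) implies (ii) by (c). Every $m$-accretive extension of $A\varphi$ contains $\cl$, so (i) implies (iv).

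Suppose that (i) fails. By (a), $\int Mu\,dx\ne0$ for some $u$. We return a part of the lost mass to the space, as in Doob's construction for explosive Markov chains. For $\rho\in L^1$, $\|\rho\|<1$, put
$$
M_\rho u=Mu-\rho\int Mu\,dx,\qquad u\in D(M).
$$
These are pairwise different extensions of $A\varphi$, and they are accretive by (\ref{5.3}). Given $f\in L^1$, let $u_\theta=(I+M)^{-1}(f+\theta\rho)$, $\theta\in\mathbb R$. By (\ref{5.3}), the map $\theta\mapsto\int Mu_\theta\,dx$ has Lipschitz constant at most $\|\rho\|<1$. At its fixed point, $u_\theta+M_\rho u_\theta=f$. So every $M_\rho$ is $m$-accretive, and (iv) fails.

\smallskip
(d) Let $|\varphi(s)|\le C|s|$ for $|s|\le1$, and $u\in D(M)$. Then $\varphi(u)$ is integrable on $\{|u|\le1\}$. The complement has finite measure, and $\varphi(u)\in Y$ is integrable there too. Hence $u\in D(A\varphi)$, so that $A\varphi=M$.

If $\varphi(s)/s$ is unbounded near zero, choose $s_i\to0$ with $\varphi(s_i)\ne0$ and
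$$
\sum_i|s_i/\varphi(s_i)|<\infty,\qquad\sum_i|\varphi(s_i)|^{\alpha/n}<\infty .
$$
Choose disjoint balls $K_i$ with $1\le|K_i|\,|\varphi(s_i)|<q$. By (\ref{2.1}), $\|A\one_K\|\le C|K|^{1-\alpha/n}$ for every ball $K$. Therefore both series
$$
u=\sum_is_i\one_{K_i},\qquad w=\sum_i\varphi(s_i)A\one_{K_i}
$$
converge in $L^1$. The pairs of their partial sums lie in the graph of $A\varphi$, whereas $\varphi(u)\notin L^1$. Thus $A\varphi$ is not closed, and so is not $m$-accretive. $\qquad\blacksquare$

\section{Examples}

Let $\varphi(s)=|s|^{m-1}s$, $m>0$. By Theorem \ref{T3}, $A\varphi$ is $m$-accretive exactly for $m\ge1$, and $\cl$ exactly for $m\ge1-\alpha/n$. For smaller $m$ the obstruction is explicit. The formulas of Section 4 give
$$
g(x)=\frac{1-p^{-n}}{1-p^{\alpha-n}}\quad(|x|_p\le1),\qquad g(x)=\frac{1-p^{-\alpha}}{1-p^{\alpha-n}}\,|x|_p^{\alpha-n}\quad(|x|_p>1).
$$
If $m<1-\alpha/n$, then $u=g^{1/m}$ is integrable and $Mu=\one_{B_0}$. So $u$ belongs to $D(M)$ but not to $D(\cl)$.

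The threshold is finer than a power. If $\alpha<n$ and $|\varphi(s)|\asymp|s|^{1-\alpha/n}\bigl(\log\frac1{|s|}\bigr)^{\lambda}$ near zero, then $\cl$ is $m$-accretive if and only if $\lambda\le1-\alpha/n$.

Finally, consider the non-radial operator $D^{\alpha_1}_{x_1}+\cdots+D^{\alpha_n}_{x_n}$, and put $Q=\sum1/\alpha_i$. Its heat kernel is a product of one-dimensional kernels. By the formulas (2.5)--(2.8) of \cite{KK}, for $t\ge1$ we have $S(t)\one_{B_0}\le Ct^{-Q}$ everywhere, and $S(t)\one_{B_0}\ge ct^{-Q}$ where $|x_i|_p\le t^{1/\alpha_i}$ for all $i$.

For $m<1$, the upper bound gives $\|S(t)\one_{B_0}\|_{L^{1/m}}\le Ct^{-Q(1-m)}$. Hence $g\in L^{1/m}$ if $m<1-1/Q$. The lower bound, integrated over $T\le t\le2T$, gives $g\ge cT^{1-Q}$ on a set of measure at least $cT^Q$, for every $T\ge1$. This excludes $g\in L^{1/m}$ if $m\ge1-1/Q$. By Theorem \ref{T2}(b), for this operator and $\varphi(s)=|s|^{m-1}s$ the closure $\cl$ is $m$-accretive if and only if $m\ge1-1/Q$.

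\end{document}
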